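\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}

\begin{document}

\title{Breaking the chain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A Brownian particle with noise intensity $\si$ is bound to two neighbours by a cut-off convex potential. One neighbour is at rest and the other recedes at a speed of order $\ve$. Allman and Betz proved that the bond to the resting neighbour is the first to break with probability tending to $0$ under fast stretching, and to $1/2$ under slow stretching. We give a short proof from It\^o's formula and a change of measure, without linearising the equation. It shows that the two limits hold whenever $\ve/\si\to\infty$ and $\ve/\si\to0$, respectively, with no logarithmic corrections and no lower bound on $\ve$.
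}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60J70, 60H10}
\end{quote}

\section{Introduction}

A chain that is held at one end and pulled at the other must eventually give way. Where it does so is decided by two competing effects: the pulling puts the greatest load on the bond next to the moving end, while thermal noise can overstretch any of the bonds. The smallest model with this competition has three particles, of which only the middle one is random. Finding the broken bond then amounts to finding the side on which a one-dimensional diffusion leaves a shrinking interval.

Allman and Betz \cite{AB} studied this problem for a strictly convex potential cut off at a finite distance. With $\ve$ the pulling speed and $\si$ the noise intensity, they located the transition between the two effects at $\ve\approx\si$, up to logarithmic factors and under a lower bound on $\ve$. Their proof linearises around the noiseless solution and controls the error with the sample-path estimates of Berglund and Gentz \cite{BG02,BG06}. For slow stretching, it then bounds a hitting time of the linearised process from both sides and uses two reflection arguments to follow the process after that time.

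Aurzada, Betz and Lifshits \cite{ABL1} treated chains of any length with a quadratic potential, and removed the logarithmic factors in that case. Their tools are sharp tail asymptotics and decoupling inequalities for Gaussian processes. In \cite{ABL2} they reached non-quadratic potentials, in the regime $\ve/\si\to0$, $\si^2|\ln\ve|^3\to0$, through two successive comparisons with Gaussian systems. A smooth potential, for which the threshold is different, was considered by Allman, Betz and Hairer \cite{ABH}.

Our purpose is to prove the theorem of \cite{AB} directly from the nonlinear equation. The result is Theorem \ref{main}. Fast stretching takes one application of It\^o's formula. For slow stretching, we use Girsanov's theorem to make the equation exactly symmetric on a final time interval, and a fourth moment bound to show that the particle enters this interval near the middle of the chain. As no Gaussian approximation is made, the restrictions on $\ve$ that came with it disappear. The argument relies on the symmetry of the three-particle chain, and does not give the results of \cite{ABL1,ABL2} on longer chains or on the law of the break time.

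Several ingredients are borrowed. Symmetry is already the source of the value $1/2$ in \cite{AB}, and both \cite{AB} and \cite{ABL2} reduce the problem to a final time interval. Centring at the midpoint of the chain, which turns the pulling into a constant bias, is done in \cite{ABH}. That a diffusion with odd drift forgets its sign on hitting zero is familiar from dynamic pitchfork bifurcations \cite{BG02,BG06}. Exponential Lyapunov functions are standard, as is the pairing of Girsanov's theorem with Pinsker's inequality. What we have not seen elsewhere is the way these are combined in Proposition \ref{prop:slow}.

\section{The model and main result}

We use the model of \cite{AB}. The pair potential $U$ has the following properties.
\begin{itemize}
\item[(U0)] $U$ is continuous and even on $\R$.
\item[(U1)] $U$ is of class $\mathcal C^3$ on $(0,b)$ and vanishes on $[b,\infty)$.
\item[(U2)] The minimum of $U$ over $[0,\infty)$ is attained at $a$, where $a<b<2a$.
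\item[(U3)] $U''\geq u_0>0$ on $(a_0,b)$ for some $a_0\in(0,a)$.
\end{itemize}
As in \cite[Section 3.1]{AB}, where $U|_{(0,b)}$ is continued to a $\mathcal C^3$ function beyond $b$, the smoothness in (U1) is understood to hold up to the endpoint $b$. All we need from this is
\begin{equation}\label{eq:K}
K:=2\sup_{2a-b\leq q<b}|U''(q)|<\infty .
\end{equation}
An example at the end of the paper shows that the theorem of \cite{AB} can fail if \eqref{eq:K} is dropped.

At time $s$ the outer particles are at $0$ and $2a(1+\ve s)$, and the middle one obeys
\begin{equation}\label{eq:x}
\dd x_s=\bigl[-U'(x_s)+U'(2a(1+\ve s)-x_s)\bigr]\dd s+\si\,\dd W_s,\qquad x_0=a,
\end{equation}
where $W$ is a standard Brownian motion with filtration $(\caF_s)$. The chain breaks when one of its two bonds reaches length $b$, which happens at
\[
\tau=\inf\{s\geq0: x_s\notin(2a(1+\ve s)-b,\,b)\}.
\]
The probability that the left bond breaks is
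\[
p=p(\ve,\si)=\Prob\{x_\tau=b\}.
\]
The time change $t=\ve s$ used in \cite{AB} has no effect on $p$.

\begin{theorem}\label{main}
There are constants $C,c>0$, depending only on $U$, such that for all $\si>0$ and $0<\ve\leq1$:
\begin{enumerate}
\item (Fast stretching) $p\leq C\exp\{-c\,\ve^2/\si^2\}$. In particular, $p\to0$ if $\ve/\si\to\infty$.
\item (Slow stretching) $|p-1/2|\leq C(\ve/\si)^{1/5}$. In particular, $p\to1/2$ if $\ve/\si\to0$.
\end{enumerate}
\end{theorem}

\begin{itemize}
\item The main theorem of \cite{AB} asserts these two limits, as $\si\downarrow0$, in the smaller ranges
\[
\si|\ln\si|^{1/2}\ll\ve\ll1
\quad\text{and}\quad
\si^{-2/3}\exp\{-\si^{-2/3}\}\ll\ve\ll\si|\ln\si|^{-1/2},
\]
where $f\ll g$ means $f/g\to0$.
\item The bound $(C\ve/\si^2)\e{-c\ve^2/\si^2}$ noted in \cite{AB} for the first range follows from (1), since $\ve/\si^2\to\infty$ there.
\item Part (2) confirms the expectation expressed in \cite{AB} that the lower bound on $\ve$ is unnecessary. We have not tried to optimise the exponent $1/5$.
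\end{itemize}

\section{Proof}

\subsection{An alternative formulation}

Put
\[
v=a\ve,\qquad T=\frac{b-a}{v},\qquad m_s=a+vs,\qquad r_s=b-m_s=v(T-s).
\]
Then $m_s$ is the midpoint of the chain. In terms of the displacement $z_s=x_s-m_s$ we have $\tau=\inf\{s\geq 0:|z_s|=r_s\}\leq T$, and \eqref{eq:x} reads
\begin{equation}\label{eq:z}
\dd z_s=-\bigl[F(z_s,s)+v\bigr]\dd s+\si\,\dd W_s,\qquad z_0=0,
\end{equation}
where
\[
F(z,s)=U'(m_s+z)-U'(m_s-z).
\]
If $|z|<r_s$, both points $m_s\pm z$ lie in $(2a-b,b)$. So $F$ is odd and $K$-Lipschitz in $z$, and in particular $|F(z,s)|\leq K|z|$. Let $\eta=\min\{\frac12,\frac{a-a_0}{b-a}\}$. If $|z|<\eta r_s$, both points lie in $(a_0,b)$, and (U3) gives
\begin{equation}\label{eq:convex}
zF(z,s)\geq2u_0z^2\qquad\text{for }|z|<\eta r_s .
\end{equation}

Apart from It\^o's formula, the strong Markov property of Brownian motion and the unique solvability of Lipschitz equations, we use two standard facts.
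\begin{itemize}
\item[(A)] Let $\alpha\leq\beta\leq T$ be stopping times. If an It\^o process $V$ is bounded on $[\alpha,\beta]$ and its drift there is at most $g(s)\geq0$, then $\E V_\beta\leq\E V_\alpha+\E\int_\alpha^\beta g(s)\,\dd s$. This is optional stopping, after localisation.
\item[(B)] Let $h$ be bounded and progressively measurable, and let $\Q$ have density $Z=\exp\{\int_0^Th_s\,\dd W_s-\frac12\int_0^Th_s^2\,\dd s\}$ with respect to $\Prob$. By Girsanov's theorem \cite[Section 3.5]{KS}, $\Q$ is a probability measure under which $W_s-\int_0^{s\wedge T}h_u\,\dd u$ is a Brownian motion. By Pinsker's inequality \cite[Lemma 2.5]{Ts},
\[
\bigl(\E|Z-1|\bigr)^2\leq2\,\E[-\ln Z]=\E\int_0^Th_s^2\,\dd s .
\]
\end{itemize}

Extend $F(\cdot,s)$ continuously to $\R$ by making it constant beyond each of $\pm r_s$. The extension is bounded, odd and $K$-Lipschitz, so \eqref{eq:z} defines $z$ on all of $[0,T]$. By (B), the law of $z_T$ is equivalent to a Gaussian law. Since $\tau=T$ forces $z_T=0$, we have $\tau<T$ almost surely.

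We can therefore pass to the relative displacement $y_s=z_s/r_s$. It starts at $0$, leaves $(-1,1)$ at time $\tau$, and satisfies
\begin{equation}\label{eq:y}
r_s\,\dd y_s=-F(r_sy_s,s)\,\dd s-v(1-y_s)\,\dd s+\si\,\dd W_s .
\end{equation}
The left bond breaks exactly when $y_\tau=1$, so
\[
p=\Prob\{y_\tau=1\},\qquad 2p-1=\E y_\tau .
\]

\subsection{Fast stretching}

When $v$ is large compared with $\si$, the bias in \eqref{eq:z} makes it unlikely that $y$ even reaches the level $\eta$.

\begin{proposition}\label{prop:fast}
For all $v,\si>0$,
\[
p\leq\exp\Bigl\{-\frac{\eta(b-a)v}{2\si^2}\Bigr\}
+\frac{2K\si^2}{\eta v^2}\exp\Bigl\{-\frac{v^2}{8K\si^2}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $\nu=\tau\wedge\inf\{s:y_s=\eta\}$ and
\[
V_s=\exp\{\theta(z_s-\eta r_s)\},\qquad\theta=\frac{v}{2\si^2}.
\]
Then $0<V\leq1$ on $[0,\nu]$, and $y_\tau=1$ implies $V_\nu=1$. Hence $p\leq\E V_\nu$. By \eqref{eq:z} and $\eta\leq1/2$, the drift of $V$ at a time $s<\nu$ is
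\[
\theta V_s\Bigl(-F(z_s,s)-v+\eta v+\frac{\theta\si^2}{2}\Bigr)
\leq\theta V_s\Bigl(-F(z_s,s)-\frac v4\Bigr).
\]
If $z_s\geq0$, this is negative by \eqref{eq:convex}. If $z_s<0$, write $z_s=-w-v/(4K)$ with $w\in\R$. Then $-F(z_s,s)-v/4\leq K|z_s|-v/4=Kw$, so the drift is at most
\[
K\,\theta w\,\e{-\theta w}\,\e{-\theta v/(4K)}\,\e{-\theta\eta r_s}
\leq K\,\e{-\theta v/(4K)}\,\e{-\theta\eta r_s}.
\]
Since $\int_0^T\e{-\theta\eta r_s}\dd s\leq1/(\theta\eta v)$, fact (A) gives
\[
\E V_\nu\leq\e{-\theta\eta(b-a)}+\frac{K}{\theta\eta v}\,\e{-\theta v/(4K)},
\]
which is the stated bound.
\end{proof}

\subsection{Slow stretching}

The only term of \eqref{eq:y} that distinguishes left from right is $v(1-y_s)$. We remove it from a time $S$ onwards by a change of measure. Under the new measure, a path that visits $0$ after time $S$ is equally likely to exit on either side, and such a visit is probable if $y_S$ is small. To remain in the region where \eqref{eq:convex} applies, we use the stopping time
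\[
\rho=\inf\{s\geq0:|y_s|=\eta\}<\tau .
\]

\begin{proposition}\label{prop:slow}
For every $S\in[0,T)$,
\[
|2p-1|\leq\frac{2v}{\si}\sqrt{T-S}+\frac1\eta\,\E|y_{S\wedge\rho}| .
\]
\end{proposition}

\begin{proof}
Apply (B) with $h_s=(v/\si)(1-y_s)\mathbf 1_{\{S\leq s<\tau\}}$, which satisfies $|h_s|\leq2v/\si$. The measure $\Q$ is equivalent to $\Prob$ and agrees with it on $\caF_S$. As $|y_\tau|=1$,
\begin{equation}\label{eq:PQ}
|\E y_\tau-\E_\Q y_\tau|\leq\E|Z-1|\leq\frac{2v}{\si}\sqrt{T-S}.
\end{equation}
In terms of the $\Q$-Brownian motion $B_s=W_s-\int_0^sh_u\,\dd u$, equation \eqref{eq:y} becomes
\begin{equation}\label{eq:sym}
r_s\,\dd y_s=-F(r_sy_s,s)\,\dd s+\si\,\dd B_s,\qquad S\leq s<\tau .
\end{equation}

Let $\zeta$ be the first zero of $y$ in $[S,\tau]$, with $\zeta=\infty$ if there is none (in particular if $\tau<S$). On $\{\zeta<\infty\}$, the path of $y$ from $\zeta$ to $\tau$ is the unique solution of \eqref{eq:sym} started at $0$. It is driven by $B_{\zeta+\cdot}-B_\zeta$, a $\Q$-Brownian motion independent of $\caF_\zeta$. Since $F$ is odd, changing the sign of this Brownian motion changes the sign of the solution, and hence of $y_\tau$. Therefore $\E_\Q[y_\tau\mathbf 1_{\{\zeta<\infty\}}]=0$. On $\{\zeta=\infty\}$ we have $|y_{\zeta\wedge\rho}|=\eta$, and so
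\begin{equation}\label{eq:zero}
|\E_\Q y_\tau|\leq\Q\{\zeta=\infty\}\leq\frac1\eta\,\E_\Q|y_{\zeta\wedge\rho}| .
\end{equation}

Finally, for $S\wedge\rho\leq s<\zeta\wedge\rho$ the process $y$ solves \eqref{eq:sym}, keeps its sign and stays in $(-\eta,\eta)$. By \eqref{eq:convex}, the drift of $|y|$ under $\Q$ is nonpositive on this interval. Fact (A) gives
\[
\E_\Q|y_{\zeta\wedge\rho}|\leq\E_\Q|y_{S\wedge\rho}|=\E|y_{S\wedge\rho}| .
\]
Together with \eqref{eq:PQ} and \eqref{eq:zero}, this proves the proposition.
\end{proof}

It remains to see that $y_{S\wedge\rho}$ is small.

\begin{lemma}\label{lem:moment}
Let $M=\max_{w\geq0}(-8u_0w^4+8w^3+6w^2)$. If $v\leq\si$, then for every $S\in[0,T)$,
\[
\E y_{S\wedge\rho}^4\leq\frac{M\si^4}{v^4(T-S)^3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:y} and \eqref{eq:convex}, the drift of $y^4$ at a time $s<\rho$ is
\begin{equation}\label{eq:drift}
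\frac{-4z_s^3F(z_s,s)-4v(1-y_s)z_s^3+6\si^2z_s^2}{r_s^4}
\leq\frac{-8u_0z_s^4+8v|z_s|^3+6\si^2z_s^2}{r_s^4}.
\end{equation}
Writing $|z_s|=\si w$ and using $v\leq\si$, we see that this is at most $M\si^4/r_s^4$. Now apply (A), noting that $\int_0^Sr_s^{-4}\,\dd s\leq v^{-4}(T-S)^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Recall that $v=a\ve$. If $\si\leq\ve\leq1$, then $\ve/\si^2\geq\ve^2/\si^2$ and $\si^2/v^2\leq a^{-2}$, so the claim follows from Proposition \ref{prop:fast}. If $\ve<\si$, it holds trivially once $C\geq\e{c}$.

(2) Let $\lambda=\si/v$. We show that
\begin{equation}\label{eq:final}
|2p-1|\leq\bigl(2+M^{1/4}/\eta\bigr)\lambda^{-1/5}.
\end{equation}
This is trivial for $\lambda<1$. For $\lambda\geq1$, use Proposition \ref{prop:slow} with $S=\max\{0,T-\lambda^{8/5}\}$. The first term there is at most $2\lambda^{-1}\lambda^{4/5}=2\lambda^{-1/5}$. The second term vanishes if $S=0$, because $y_0=0$. If $S>0$, then Jensen's inequality and Lemma \ref{lem:moment} give
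\[
\E|y_{S\wedge\rho}|\leq\bigl(M\lambda^{4}\lambda^{-24/5}\bigr)^{1/4}=M^{1/4}\lambda^{-1/5}.
\]
This proves \eqref{eq:final}, and with it the theorem.
\end{proof}

We close with the example announced after \eqref{eq:K}; it plays no part in the proof above. Define $U$ on $(0,b)$ by $U''(q)=(b-q)^{-1/2}$, $U'(a)=0$ and $U(b)=0$. Then (U0)--(U3) hold, but with smoothness on the open interval only. As $U'$ is still bounded and locally Lipschitz on $(0,b)$, we again have $\tau<T$, and Proposition \ref{prop:slow} remains valid. In \eqref{eq:convex} and \eqref{eq:drift} we may replace $u_0$ by $(2r_s)^{-1/2}$. Maximising over $z_s$ then bounds the drift of $y^4$ by $C(v^4r_s^{-5/2}+\si^4r_s^{-7/2})$. With $R=r_S$, Proposition \ref{prop:slow} yields
\[
|2p-1|\leq\frac{2\sqrt{vR}}{\si}+C\bigl(v^3R^{-3/2}+\si^4v^{-1}R^{-5/2}\bigr)^{1/4}.
\]
For $\ve=\si|\ln\si|$ and $R=\si^{11/10}$, the right-hand side tends to zero as $\si\downarrow0$. Thus $p\to1/2$ at a speed inside the fast range of \cite{AB}, and some control of $U''$ at $b$ is needed for the statement itself.

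\end{document}
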